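\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{figure}{section}

\title{A Short Proof of Switch Irreducibility for Hamiltonian Cycles in Dense Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kleer, Patel and Stroh proved that the Hamiltonian cycles of an $n$-vertex graph with minimum degree at least $n/2+7$ are connected by switches of size at most $10$, and that the number of switches needed is bounded in terms of the symmetric difference of the two cycles. We give a self-contained proof of about a page, which works with Hamiltonian paths and needs neither alternating circuits nor $2$-factors. It also gives more: minimum degree $n/2$ (or Ore's condition) suffices, the switches have size at most $7$, and their number is at most half the size of the symmetric difference.
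\end{abstract}

\section{Introduction}
This note is about transforming one Hamiltonian cycle of a dense graph into another by changing a few edges at a time. Let $G$ be a graph on $n\geq 3$ vertices with minimum degree $\delta(G)$. By Dirac's theorem \cite{Dirac}, the set $\mathcal{H}_G$ of Hamiltonian cycles of $G$ is non-empty when $\delta(G)\geq n/2$. Ore \cite{Ore} showed that it is enough for the degrees of any two distinct non-adjacent vertices to add up to at least $n$. We call a graph with this property an \emph{Ore graph}.

Dyer, Frieze and Jerrum \cite{DFJ} showed how to sample almost uniformly from $\mathcal{H}_G$ in polynomial time when $\delta(G)\geq(\frac12+\varepsilon)n$. They asked whether this can be done by a rapidly mixing walk on Hamiltonian cycles and objects close to them. With this question in mind, Kleer, Patel and Stroh \cite{KPS} studied the \emph{$k$-switch Markov chain} on $\mathcal{H}_G$. A step of this chain proposes a random exchange of at most $k$ edges of the current cycle for other edges of $G$, and accepts it if the outcome is a Hamiltonian cycle.

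The main theorem of \cite{KPS} says that the $10$-switch chain is irreducible whenever $\delta(G)\geq n/2+7$. It also says that irreducibility holds in a \emph{strong} sense: the number of switches between two cycles is bounded by a function of the size of their symmetric difference. The strong form is the one used in \cite{KPS} to prove rapid mixing on dense monotone graphs.

\subsection{Our contributions}
We give a simpler proof of this theorem, including its strong form and its bipartite version. The proof applies to every Ore graph and uses switches of size at most $7$ (Theorem~\ref{thm:main}).

The argument in \cite{KPS} moves from cycle to cycle, gaining edges of the target cycle $D$ at every step. It finds a short alternating walk in the symmetric difference and completes it to a switch, chosen so that the resulting $2$-factor has at most three components. It then applies a reconnecting lemma, whose proof has a general case and several degenerate ones. We avoid all three stages, as follows.
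\begin{enumerate}[(i)]
\item We measure progress on Hamiltonian \emph{paths}, and close each path into a cycle only after the whole sequence has been built. Closing a path may lose an edge of $D$. This loss never has to be made up, because the sequence continues from the path and not from the cycle.
\item One operation then suffices to make progress: insert an edge of $D$, and delete edges outside $D$ where a degree becomes three. We insert an edge at an end of the path and, if this disconnects it, a second edge between the two pieces. Any choice of these edges works.
\end{enumerate}
The degree condition is used in a single place, namely the pigeonhole argument from the usual proof of Ore's theorem.

\subsection{Related work}
The closest work besides \cite{KPS} is that of Kazazi \cite{Kazazi}, who extended the theorem to Ore graphs. For two cycles that differ in $m$ edges each, \cite[Theorem~1.2]{Kazazi} gives a sequence of at most $m$ switches of size at most $10$, and also a sequence of at most $174m$ switches of size at most $4$. That argument keeps the scheme of \cite{KPS}: it selects a $2$-factor using a shortest alternating closed trail, and then repairs and reconnects it, with case analyses for the selection and the reconnection. The bound $4$ requires in addition a long analysis of rotations of Hamiltonian paths. Theorem~\ref{thm:main} improves the first of these two statements, but does not recover the second. Switches of size $2$ are not enough \cite{KPS}, and whether size $3$ is enough is left open in \cite{Kazazi}. For the corresponding questions on perfect matchings, see Kang and Legrand-Duchesne \cite{KL}.

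The individual moves in our proof are known, and what we add is the way they are combined. Lemma~\ref{lem:close} is Ore's argument \cite{Ore}; a version for systems of paths appears in the part of \cite{KPS} on rapid mixing. Our first insertion is a P\'osa rotation \cite{Posa} when it keeps the path connected, and in general is a move of the kind used by Jerrum and Sinclair \cite{JS}. The second insertion joins two components by an edge of the target cycle while deleting only edges outside that cycle. This idea comes from the reconnecting lemma of \cite{KPS}, and it is also used in \cite[Lemma~4.4]{Kazazi}. The two insertions together resemble Christie's block-interchange \cite{Christie}, which removes two breakpoints of a permutation. Finally, results on switches of cycles have been derived from results on paths before. This is done in \cite{Kazazi} and, as reported there, by \c{C}am, who started from a computer-assisted theorem of Estereg.

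\section{Preliminaries}
Throughout, $G=(V,E)$ is a simple graph with $|V|=n\geq3$, and $d(v)$ is the degree of $v$ in $G$. We identify a spanning subgraph of $G$ with its edge set. A path may consist of a single vertex. A \emph{tour} is a Hamiltonian path or a Hamiltonian cycle of $G$. Equivalently, it is a connected spanning subgraph with maximum degree at most $2$.

\medskip
\noindent\emph{$k$-Switch irreducibility.} We follow the terminology of \cite{KPS}. Two cycles $H,H'\in\mathcal{H}_G$ differ by a \emph{$k$-switch}, or a switch of size at most $k$, if $|H\triangle H'|\leq 2k$. Since both have $n$ edges, this is the same as $|H\cap H'|\geq n-k$. The set $\mathcal{H}_G$ is \emph{$k$-switch irreducible} if any two of its members are joined by a sequence of $k$-switches within $\mathcal{H}_G$. A class of graphs is \emph{strongly $k$-switch irreducible} if there is one function $\phi$ such that, in every graph of the class, any two Hamiltonian cycles $C,D$ with $|C\triangle D|\leq x$ are joined by such a sequence of length at most $\phi(x)$.

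\section{Irreducibility of the $7$-switch Markov chain}
We now state and prove our result. Every graph with $\delta(G)\geq n/2$ is an Ore graph and every $7$-switch is a $10$-switch, so the second sentence of the theorem follows from the first.

\begin{theorem}\label{thm:main}
If $G$ is an Ore graph and $C,D\in\mathcal{H}_G$, then $C$ can be transformed into $D$ by at most $\frac12|C\triangle D|$ switches, each of size at most $7$. In particular, the class of graphs with $\delta(G)\geq n/2+7$ is strongly $10$-switch irreducible, and $\mathcal{H}_G$ is $10$-switch irreducible for each graph $G$ in this class.
\end{theorem}

\begin{remark}[Bipartite case]\label{rem:bip}
The same transformation exists if $G$ is bipartite with parts $A$ and $B$ of size $r=n/2$, and $d(a)+d(b)\geq r+1$ for all non-adjacent $a\in A$ and $b\in B$. This covers the bipartite version in \cite{KPS}, which assumes $\delta(G)\geq r/2+7$. Only the proof of Lemma~\ref{lem:close} is affected, and we give the change in a footnote.
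\end{remark}

We use two lemmas. The first is Ore's argument.

\begin{lemma}[Closing lemma]\label{lem:close}
Let $G$ be an Ore graph, and let $F$ be a spanning subgraph that consists of one path or of two vertex-disjoint paths. Then some tour $T$ contains all but at most one of the edges of $F$. If $F$ is a single path, then $T$ can be taken to be a Hamiltonian cycle.
\end{lemma}

\begin{proof}
List the vertices as $v_1,\dots,v_n$, one path after the other. Then $F$ consists of the pairs $v_jv_{j+1}$ with $1\leq j<n$, except for one missing pair if there are two paths. If $v_1v_n\in E$, take $T=F\cup\{v_1v_n\}$. Otherwise, the sets
\[
\{i: v_1v_{i+1}\in E\}\qquad\text{and}\qquad\{i: v_iv_n\in E\}
\]
lie in $\{1,\dots,n-1\}$ and have total size $d(v_1)+d(v_n)\geq n$, so they share an element~$i$.\footnote{In the setting of Remark~\ref{rem:bip}, the equality $|A|=|B|$ implies that either each path of $F$ has an end in each part, or one path has its ends in $A$ and the other has its ends in $B$. So the list can be chosen to alternate between $A$ and $B$. Both sets then consist of odd numbers. There are only $r$ of these available, while $d(v_1)+d(v_n)\geq r+1$, so again the sets meet.} Take
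\[
T=\bigl(F\setminus\{v_iv_{i+1}\}\bigr)\cup\{v_1v_{i+1},\,v_iv_n\}.
\]
This is the cycle $v_1\cdots v_i\,v_nv_{n-1}\cdots v_{i+1}\,v_1$, with the missing pair left out if there is one and it lies on this cycle.
\end{proof}

The second lemma brings a tour closer to the target cycle while keeping almost all of its edges.

\begin{lemma}[Insertion lemma]\label{lem:insert}
Let $G$ be an Ore graph, let $D\in\mathcal{H}_G$, and let $P\neq D$ be a tour. Then there is a tour $P'$ with
\[
|P'\cap D|>|P\cap D|\qquad\text{and}\qquad|P\cap P'|\geq n-5.
\]
\end{lemma}

\begin{proof}
If $P$ is a cycle, first delete one of its edges that is not in $D$. So we may assume that $P$ is a path. We must gain an edge of $D$ while losing at most four of the $n-1$ edges of $P$.

Suppose that a spanning subgraph has maximum degree at most $2$ and does not contain the edge $uv\in D$. To \emph{insert} $uv$, add it, and at each of $u$ and $v$ whose degree has become $3$, delete an incident edge that is not in $D$. Such an edge exists because $D$ has only two edges at each vertex. The new subgraph again has maximum degree at most $2$, and it has exactly one more edge of $D$.

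Let $x$ be an end of $P$. As $x$ has degree $1$ in $P$, there is an edge $xz\in D\setminus P$. Insert it. This deletes at most one edge, at $z$. If the result is connected, it is a tour and we take it as $P'$. Otherwise the deleted edge is the one leaving $z$ on the side away from $x$. The result then consists of a cycle $Z$ through $xz$ and a path $R$ on the remaining vertices; see Figure~\ref{fig:insert}.

Since $D$ is connected, it has an edge $uv$ with $u$ on $Z$ and $v$ on $R$. Insert it. This opens $Z$ into a path ending at $u$, cuts $R$ into at most two paths, one of them ending at $v$, and joins $u$ to $v$. We are left with one or two vertex-disjoint paths covering $V$. So far we have gained two edges of $D$ and deleted at most three edges. Lemma~\ref{lem:close} now gives a tour $P'$ at the cost of at most one further edge. Even if that edge is in $D$, we have $|P'\cap D|\geq|P\cap D|+1$.
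\end{proof}

\begin{figure}[ht!]
\centering
\begin{tikzpicture}[scale=0.95,dot/.style={circle,fill=black,inner sep=1.6pt}]
\begin{scope}
\draw (0,0)--(5,0);
\draw[dashed] (5,0)--(6,0);
\draw (6,0)--(11,0);
\draw[line width=1.6pt] (0,0) to[bend left=40] (5,0);
\foreach \p in {0,5,6,11} {\node[dot] at (\p,0) {};}
\node[below=3pt] at (0,0) {$x$};
\node[below=3pt] at (5,0) {$z$};
\node at (2.5,0.42) {$Z$};
\node at (8.5,0.42) {$R$};
\end{scope}
\begin{scope}[yshift=-2.2cm]
\draw (0,0)--(2,0);
\draw[dashed] (2,0)--(3,0);
\draw (3,0)--(5,0);
\draw (6,0)--(8,0);
\draw[dashed] (8,0)--(9,0);
\draw (9,0)--(11,0);
\draw (0,0) to[bend left=40] (5,0);
\draw[line width=1.6pt] (3,0) to[bend left=40] (8,0);
\foreach \p in {0,2,3,5,6,8,9,11} {\node[dot] at (\p,0) {};}
\node[below=3pt] at (0,0) {$x$};
\node[below=3pt] at (3,0) {$u$};
\node[below=3pt] at (5,0) {$z$};
\node[below=3pt] at (8,0) {$v$};
\end{scope}
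\end{tikzpicture}
\caption{Top: inserting $xz$ splits the horizontal path $P$ into a cycle and a path. Bottom: inserting $uv$ leaves two paths. Thick edges are inserted and belong to $D$. Dashed edges are deleted and do not belong to $D$.}
\label{fig:insert}
\end{figure}

It remains to close up the tours.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $m=\frac12|C\triangle D|$, so that $|C\cap D|=n-m$. Starting from $C$ and applying Lemma~\ref{lem:insert} repeatedly, we obtain tours
\[
C=P_0,\ P_1,\ \dots,\ P_q=D
\]
with $q\leq m$ and $|P_i\cap P_{i+1}|\geq n-5$ for $0\leq i<q$. If $P_i$ is a cycle, let $H_i=P_i$. Otherwise, use Lemma~\ref{lem:close} to choose a Hamiltonian cycle $H_i$ containing all but at most one edge of $P_i$. Then $H_0=C$, $H_q=D$, and
\[
|H_i\cap H_{i+1}|\geq|P_i\cap P_{i+1}|-2\geq n-7
\]
for $0\leq i<q$. Hence consecutive cycles in $H_0,\dots,H_q$ differ by a switch of size at most~$7$.
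\end{proof}

\begin{thebibliography}{9}

\bibitem{Christie}
D.~A. Christie.
Sorting permutations by block-interchanges.
\emph{Information Processing Letters}, 60(4):165--169, 1996.

\bibitem{Dirac}
G.~A. Dirac.
Some theorems on abstract graphs.
\emph{Proceedings of the London Mathematical Society (3)}, 2:69--81, 1952.

\bibitem{DFJ}
M.~Dyer, A.~Frieze, and M.~Jerrum.
Approximately counting Hamilton paths and cycles in dense graphs.
\emph{SIAM Journal on Computing}, 27(5):1262--1272, 1998.

\bibitem{JS}
M.~Jerrum and A.~Sinclair.
Fast uniform generation of regular graphs.
\emph{Theoretical Computer Science}, 73(1):91--100, 1990.

\bibitem{KL}
R.~J. Kang and C.~Legrand-Duchesne.
Dirac's theorem and the switch geometry of perfect matchings.
arXiv:2604.17911, 2026.

\bibitem{Kazazi}
A.~Kazazi.
Backbite reconfiguration of Hamiltonian paths under Ore's condition.
arXiv:2612.06842, 2026.

\bibitem{KPS}
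P.~Kleer, V.~Patel, and F.~Stroh.
Switch-based Markov chains for sampling Hamiltonian cycles in dense graphs.
\emph{Electronic Journal of Combinatorics}, 27(4):P4.29, 2020. arXiv:2011.09726.

\bibitem{Ore}
O.~Ore.
Note on Hamilton circuits.
\emph{American Mathematical Monthly}, 67(1):55, 1960.

\bibitem{Posa}
L.~P\'osa.
Hamiltonian circuits in random graphs.
\emph{Discrete Mathematics}, 14(4):359--364, 1976.

\end{thebibliography}

\end{document}
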